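\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Prop}[theorem]{Proposition}
\newtheorem{Coro}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}[1]{\mathcal{F}(#1)}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ev}{\operatorname{ev}}

\begin{document}

\title{Free Spaces Over Products of Compact Metric Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a compact metric space $M$ whose Lipschitz-free space is isometric to a dual space and has the metric approximation property, while the free space over $M\times M$ fails the approximation property. We also show that, for free spaces over compact metric spaces, the approximation property can be destroyed by snowflaking, by taking the union of two closed sets, and by adding countably many isolated points.
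\end{abstract}

\maketitle

\section{Introduction}

Given a metric space $(M,d)$ with a base point $0$, we write $Lip_0(M)$ for the space of real Lipschitz functions on $M$ which vanish at $0$, normed by the Lipschitz constant $\norm{\cdot}_L$. The evaluations $\delta_x$, $x\in M$, generate a predual $\F{M}$ of $Lip_0(M)$, the Lipschitz-free space over $M$; see \cite{GK,W}. The little Lipschitz space $lip_0(M)$ consists of those $f\in Lip_0(M)$ for which $|f(x)-f(y)|/d(x,y)$ tends to $0$ uniformly as $d(x,y)\to0$. Products carry the maximum metric. For $0<\alpha<1$, the snowflake $(M,d^\alpha)$ is denoted by $M^\alpha$.

A Banach space has the approximation property (AP) when its identity is a limit of finite-rank operators, uniformly on compact sets. It has the bounded approximation property (BAP) when these operators can be taken uniformly bounded, and the metric approximation property (MAP) when they can be taken of norm at most $1$.

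\medskip

G. Godefroy and N. Kalton \cite{GK} showed that a Banach space $X$ has the BAP exactly when $\F{X}$ does, and M. Jung \cite{J} recently obtained the same equivalence for the AP. The space $\F{M}$ has the BAP if $M$ is doubling \cite{LP}, and the MAP if $M$ is a finite-dimensional compact convex set \cite{PS}. A. Dalet \cite{Da} proved that the free space over a countable compact metric space is a dual space with the MAP. The compact spaces whose free space is a dual were later identified as the purely $1$-unrectifiable ones \cite{AGPP}. In the other direction, $\F{M}$ can fail the AP when $M$ is a compact convex set \cite{GO} or a Cantor set \cite{HLP}. It can fail the BAP when $M$ is countable, complete and discrete (R. J. Smith, see \cite{Sm}), and a uniformly discrete example is given in the preprint \cite{O}.

These results concern particular classes of spaces. It is natural to ask which operations on metric spaces preserve the approximation properties of their free spaces. Passing to a Lipschitz retract does. So does taking the product of two Banach spaces, by \cite{GK,J}, and the classes of doubling spaces, of finite-dimensional compact convex sets and of countable compact spaces are all closed under products. As far as we know, the general question has not been settled for products, snowflakes or finite unions. The last section of \cite{Da} leads to a related question. It is shown there that the three-space theorem of G. Godefroy and P. D. Saphar \cite{GS} need not apply to a compact space and its derived set, but it is left undecided whether the conclusion of that theorem can fail.

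\medskip

We answer these questions. Our main result is that \emph{there is a metric space $M$, homeomorphic to the Cantor set, such that $\F{M}$ is isometric to $lip_0(M)^*$ and has the MAP, while $\F{M\times M}$ fails the AP} (Theorems \ref{ThmMAP} and \ref{ThmProd}). The same construction gives two compact convex subsets of $c_0$ whose free spaces have the MAP and whose product has a free space without the AP. For $11/12<\alpha<1$, the space $\F{M^\alpha}$ also fails the AP (Theorem \ref{ThmSnow}). In the last section we construct a compact space $N$, with only countably many points outside its derived set $N'$, such that $\F{N'}$ and $\F{N}/\F{N'}$ have the MAP and $\F{N}$ fails the AP. This space is the union of two closed sets whose free spaces have the MAP.

Approximations given by probability measures pass to products (Proposition \ref{PropPos}). A counterexample must therefore have the MAP for a different reason. We start from A. M. Davie's subspace of $c_0$ without the AP \cite{Dv} and thicken a compact subset of it very slightly in some additional directions. The thickening is much too thin to contain the images of the coordinate projections. It does allow us to differentiate in the additional directions, so Taylor's formula reaches these images by means of signed measures. In a product, the large dimension of one factor prevents this extrapolation in the other. The two factors take turns, and the trace argument goes through.

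Several ingredients are borrowed. The trace method is due to P. Enflo \cite{E}, and Lemma \ref{LemDavie} is a real version of Davie's lemma. The use of averaged derivatives to lift vectors to a free space comes from \cite{GK,GO}, and their discretization on a Cantor set from \cite{HLP}. The comparison between total variation and transportation cost is also the basis of the lower bounds for Lipschitz extension in \cite{NR}. For linear three-space counterexamples, see \cite{Sz}.

\medskip

All spaces are real, and $C$ denotes an absolute constant which may change from line to line. A finite signed measure $m$ on a compact metric space $L$ defines an element of $\F{L}$. We write $|m|$ for its total variation norm. If $m$ has total mass zero, its norm $\norm{m}$ in $\F{L}$ is the supremum of $\int f\,dm$ over all $1$-Lipschitz functions $f$, and it does not change when $L$ is enlarged. For such an $m$, any measure $m'$ on another compact space, and any Borel map $q$ which moves points by at most $\eta$, we have
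\begin{equation}\label{basic}
\norm{m\times m'}\leq\norm{m}\,|m'|,\qquad \norm{q_*m-m}\leq\eta\,|m|.
\end{equation}
The second inequality holds for measures of any total mass.

\section{Construction}

For $k\geq1$ let $G_k=\{-1,1\}^k$, with its uniform probability, and let
$$Z=\Big(\bigoplus_{k\geq1}\ell_\infty(G_k)\Big)_{c_0},$$
which is isometric to $c_0$. Evaluation at $g\in G_k$ is denoted by $\ev_g$. Put $d_k=(2^k-(-1)^k)/3$. Then $d_k+d_{k+1}=2^k$ and $2^k/4\leq d_k\leq2^k/2$.

\begin{lemma}\label{LemDavie}
For every $k\geq1$ there is an orthonormal basis $(a^k_j)_{j\leq d_k}\cup(b^k_j)_{j\leq d_{k+1}}$ of $L_2(G_k)$, made of $\{-1,1\}$-valued functions, with the following property. For $k\geq2$ and $g\in G_k$, define vectors of $Z$ by
$$e^k_j=b^{k-1}_j+a^k_j\quad(j\leq d_k),\qquad
z^k_g=\frac1{d_{k+1}}\sum_{j}b^k_j(g)e^{k+1}_j-\frac1{d_k}\sum_{j}a^k_j(g)e^k_j.$$
Then $\norm{z^k_g}\leq C\sqrt k\,2^{-k/2}$.
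\end{lemma}

\begin{proof}
Split the characters of $G_k$ at random into two families $(\chi^k_j)_{j\leq d_k}$ and $(b^k_j)_{j\leq d_{k+1}}$. If $g$ is not the identity, the sum of all the characters at $g$ is zero. By Hoeffding's inequality for sampling without replacement \cite{H} and a union bound, we can choose the splitting so that
$$\Big|\frac1{d_{k+1}}\sum_jb^k_j(g)-\frac1{d_k}\sum_j\chi^k_j(g)\Big|\leq C\sqrt k\,2^{-k/2}\qquad(g\in G_k).$$
At the identity the left-hand side is zero. Now put $a^k_j=\pm\chi^k_j$, with independent random signs. By Hoeffding's inequality again, for $k\geq2$ the signs can be chosen so that
$$\Big|\frac1{d_k}\sum_ja^k_j(g)b^{k-1}_j(h)\Big|\leq C\sqrt k\,2^{-k/2}\qquad(g\in G_k,\ h\in G_{k-1}).$$
The first inequality, applied at $gh$, bounds $z^k_g(h)$ for $h\in G_k$. The second, for $k$ and for $k+1$, bounds $z^k_g$ on $G_{k-1}$ and on $G_{k+1}$. Elsewhere $z^k_g$ vanishes.
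\end{proof}

For $k\geq2$ let $E_k=\operatorname{span}(e^k_j)_j$ and $H_k=\operatorname{span}(b^k_j)_j$. We call these spaces the \emph{blocks} of level $k$. We write $|\cdot|_2$ for the Euclidean norm of a vector of coefficients. The functionals
$$p^k_j(x)=\langle x_{|G_k},a^k_j\rangle_{L_2(G_k)},\qquad r^k_j(x)=\langle x_{|G_k},b^k_j\rangle_{L_2(G_k)}-p^{k+1}_j(x)$$
are biorthogonal to the system formed by all the $e^k_j$ and $b^k_j$. Bessel's inequality gives
\begin{equation}\label{bessel}
|p^k(x)|_2\leq\norm{x},\qquad|r^k(x)|_2\leq2\norm{x}\qquad(x\in Z).
\end{equation}
Since $\ev_g=\sum_ja^k_j(g)p^k_j+\sum_jb^k_j(g)(p^{k+1}_j+r^k_j)$ for $g\in G_k$, orthonormality yields the following identity in $Z^*\otimes Z$:
\begin{equation}\label{davie}
2^{-k}\sum_{g\in G_k}\ev_g\otimes z^k_g=\frac1{d_{k+1}}\sum_j(p^{k+1}_j+r^k_j)\otimes e^{k+1}_j-\frac1{d_k}\sum_jp^k_j\otimes e^k_j.
\end{equation}

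We identify a block $F$ of dimension $d$ with $\R^d$ by means of its basis. Thus $\norm{x}\leq\sqrt d\,|x|_2$ on $F$. Let $B(F)$ be the set of those $x\in F$ with $\norm{x}\leq1$ whose coefficients are all at most $d^{-1/2}$ in absolute value.

\begin{lemma}\label{LemDens}
For every block $F$ of level $k$ and every $w>0$, there is a Lipschitz probability density $\theta_{F,w}$ on $F$, supported in $wB(F)$, such that
$$\int|\nabla\theta_{F,w}|_2\leq C\sqrt k\,2^k/w.$$
\end{lemma}

\begin{proof}
By scaling we may assume that $w=1$. The gauge $\nu$ of $B(F)$ is the maximum of the absolute values of at most $2^{k+2}$ linear forms, each of Euclidean norm at most $\sqrt d$. Let $\gamma$ be the centered Gaussian density with covariance $\sigma^2I$, where $\sigma^2=c/(kd)$. If the absolute constant $c>0$ is small enough, then $\{\nu\leq1/2\}$ has Gaussian measure at least $1/2$. Multiply $\gamma$ by $\min(1,(2-2\nu)_+)$ and normalize. The resulting density satisfies $\int|\nabla\theta|_2\leq2(\sqrt d/\sigma+2\sqrt d)\leq C\sqrt k\,d$.
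\end{proof}

We can now define our spaces. For $n\geq0$ put
$$c_n=20^n,\qquad\omega_n=2^{-5c_n}.$$
\emph{Group $n$} consists of the following blocks, each with a \emph{width}:
\begin{itemize}
\item the blocks $E_k$ with $c_n<k\leq c_{n+2}$, of width $\omega_n$;
\item the block $H_{c_{n+2}}$, of width $\omega_{n+2}^2$.
\end{itemize}
For a block $F$ of group $n$, of width $w_F$, choose a maximal $\omega_{n+2}^4$-separated subset $S_F$ of $w_FB(F)$ containing $0$. It is finite and has at least two points. Choose also a Borel map $q_F:w_FB(F)\to S_F$ which moves points by at most $\omega_{n+2}^4$.

For $i\in\{0,1\}$ set
$$K_i=\sum_Fw_FB(F),\qquad M_i=\sum_FS_F,$$
where $F$ runs over the blocks of all the groups $n\equiv i\pmod2$. Each coordinate of $Z$ meets at most three blocks, and the widths tend to $0$. Hence $K_i$ is a compact convex subset of the unit ball of $Z$, and $M_i\subset K_i$ is homeomorphic to the Cantor set. The component of a point in each block is given by the functionals $p^k_j$ and $r^k_j$. By \eqref{bessel}, if $x,x'\in M_i$ have different components in some block of group $m$, then
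\begin{equation}\label{sep}
\norm{x-x'}\geq\omega_{m+2}^4\,2^{-c_{m+2}/2-1}\geq2^{-22c_{m+2}}.
\end{equation}
Finally, let
$$M=(M_0\times\{0\})\cup(M_1\times\{4\})\subset Z\oplus_\infty\R.$$
This space is also homeomorphic to the Cantor set.

\section{Duality and Metric Approximation Property}

\begin{theorem}\label{ThmMAP}
The spaces $\F{M}$, $\F{K_0}$ and $\F{K_1}$ have the MAP. Moreover, $\F{M}$ is isometrically isomorphic to $lip_0(M)^*$.
\end{theorem}

For the second assertion we use the following result (\cite[Theorem 3.3.3]{W}, see also \cite[Section 2]{Da}). Let $L$ be compact. Suppose that $lip_0(L)$ separates points uniformly, that is, there is $c\geq1$ such that for all $x,y\in L$ some $f\in lip_0(L)$ satisfies $\norm{f}_L\leq c$ and $|f(x)-f(y)|=d(x,y)$. Then $\F{L}$ is isometric to $lip_0(L)^*$.

Both assertions will follow from the next lemma.

\begin{lemma}\label{LemPhi}
Let $L$ be $K_i$ or $M_i$, let $n\equiv i\pmod2$, and put $k=c_{n+2}$. There is a map $\Phi$ from $L$ into the signed measures of total mass one on some finite subset of $L$ such that, for all $x,x'\in L$,
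$$\norm{\Phi(x)-\delta_x}\leq C2^{-k},\qquad\norm{\Phi(x)-\Phi(x')}\leq(1+C2^{-k/2})\norm{x-x'}.$$
If $L=M_i$, then $\Phi$ takes only finitely many values.
\end{lemma}

\begin{proof}
Put $\varepsilon=2^{-k}$ and $\omega=\omega_{n+2}=2^{-5k}$. If $L=M_i$, call \emph{active} the blocks of group $n$ other than $H_k$. If $L=K_i$, call active all the blocks other than $H_k$ of the groups $m\leq n$, $m\equiv i\pmod 2$. In both cases there are at most $2k$ active blocks, and their widths are at least $\omega_n^2\geq2^{-k/2}$. Let $Y$ be their span, and let $Q\subset Y$ be the sum of the corresponding sets $w_FB(F)$.

Let $P$ be the norm-one projection of $Z$ onto the coordinates in $G_1\cup\dots\cup G_k$. It fixes the blocks of level at most $k$, maps $E_{k+1}$ into $H_k$, and vanishes on the other blocks. So for $x\in L$ we can write
$$Px=x_0+y+v,\qquad y\in Q,\quad v\in H_k,\quad\norm{v}\leq\omega^2+\omega\leq2\omega.$$
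Here $x_0=0$ if $L=K_i$, and $x_0$ is the part of $x$ in the groups $m<n$ if $L=M_i$. We also have $\norm{x-x_0-y}\leq3\omega$.

Let $\rho$ be the density on $Y\oplus H_k$ which is the product of $\theta_{H_k,\omega^2}$ and of the densities $\theta_{F,\varepsilon w_F}$ of the active blocks. By Lemma \ref{LemDens} and \eqref{bessel}, for $h\in Y$ and $u\in H_k$ we have
\begin{equation}\label{rho}
\begin{gathered}
\int|\partial_h\rho|\leq C2^{3k}\norm{h},\qquad\int|\partial_u\rho|\leq C2^{12k}\norm{u},\\
\int|\partial_h\partial_u\rho|\leq C2^{15k}\norm{h}\,\norm{u}.
\end{gathered}
\end{equation}
The last inequality follows from the first two and the product structure of $\rho$. The coefficients of $u$ are $r^k(h+u)$, so we also have
\begin{equation}\label{angle}
\norm{h}+\norm{u}\leq C2^{k/2}\norm{h+u}.
\end{equation}

Let $m_x$ be the translate by $x_0$ of the signed measure on $Y\oplus H_k$ with density
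$$s\longmapsto\big(\rho-(1-\varepsilon)\partial_v\rho\big)\big(s-(1-\varepsilon)y\big).$$
It has total mass one. By the convexity of $Q$, it is supported in $x_0+Q+\omega^2B(H_k)$. Let $f$ be a $1$-Lipschitz function on $Z$, and put $f_0=f(x_0+\cdot)$ on $Y\oplus H_k$. This function is differentiable almost everywhere. Integration by parts gives
\begin{equation}\label{taylor}
\int f\,dm_x=\int\big(f_0(s)+(1-\varepsilon)\partial_vf_0(s)\big)\,\rho\big(s-(1-\varepsilon)y\big)\,ds.
\end{equation}
It follows that $\norm{m_x-\delta_x}\leq C2^{-k}$. By \eqref{rho} we also have $|m_x|\leq C2^{7k}$.

Keep $x_0$ fixed and regard the right-hand side of \eqref{taylor} as a function of $(y,v)$. Its derivative in the direction $(h,u)$ is
$$(1-\varepsilon)\int\partial_{h+u}f_0(s)\,\rho\big(s-(1-\varepsilon)y\big)\,ds-(1-\varepsilon)^2\int\partial_vf_0(s)\,\partial_h\rho\big(s-(1-\varepsilon)y\big)\,ds.$$
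When $\norm{v}\leq2\omega$, inequalities \eqref{rho} and \eqref{angle} bound this by
$$\norm{h+u}+C\omega2^{3k}\norm{h}\leq(1+C2^{-k})\norm{h+u}.$$
They also show that the derivative of the density of $m_x$ in this direction has $L_1$ norm at most $C2^{13k}\norm{h+u}$. Suppose that $x$ and $x'$ have the same part $x_0$. Integrating along the segment from $(y,v)$ to $(y',v')$, for which $h+u=P(x'-x)$, we obtain
\begin{equation}\label{two}
\norm{m_x-m_{x'}}\leq(1+C2^{-k})\norm{x-x'},\qquad|m_x-m_{x'}|\leq C2^{13k}\norm{x-x'}.
\end{equation}

There is a Borel map $q$, from the union of the sets $x_0+Q+\omega^2B(H_k)$ into a finite subset of $L$, which moves points by at most $3\omega^4=3\cdot2^{-20k}$. For $L=K_i$ this follows from compactness. For $L=M_i$, apply $q_F$ in each block of group $n$. Define $\Phi(x)=q_*m_x$.

By \eqref{basic} we have $\norm{\Phi(x)-\delta_x}\leq C2^{-k}$. By \eqref{basic} and \eqref{two}, the Lipschitz estimate holds whenever $x_0=x_0'$. If $x_0\neq x_0'$, then $L=M_i$, and \eqref{sep} gives $\norm{x-x'}\geq2^{-22c_n}\geq2^{-k/10}$. In that case the Lipschitz estimate follows from
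$$\norm{\Phi(x)-\Phi(x')}\leq\norm{x-x'}+C2^{-k}.$$
Finally, $\Phi(x)$ depends only on $Px$, and $P(M_i)$ is finite.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmMAP}]
Let $L$ be $K_0$, $K_1$ or $M$. Lemma \ref{LemPhi} gives maps $\Phi_n:L\to\F{L}$ with finite-dimensional range, which converge uniformly to $\delta$ and whose Lipschitz constants tend to $1$. For $L=M$, we apply the lemma to each of the two parts. Pairs of points lying in different parts are at distance $4$, so they are controlled by the uniform convergence.

The formula $T_n\delta_x=\Phi_n(x)-\Phi_n(0)$ defines finite-rank operators on $\F{L}$ with $\norm{T_n}\to1$ which converge pointwise to the identity. Hence $\F{L}$ has the MAP.

If $L=M$, each $T_n^*f$ is Lipschitz and takes finitely many values, so it belongs to $lip_0(M)$. Given $x\neq y$, take $f=d(\cdot,y)-d(0,y)$. For large $n$ we have $\norm{T_n^*f}_L\leq2$ and $|T_n^*f(x)-T_n^*f(y)|\geq d(x,y)/2$. Thus $lip_0(M)$ separates points uniformly.
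\end{proof}

\section{Products and snowflakes}

The main result of this paper is the following.

\begin{theorem}\label{ThmProd}
The spaces $\F{M\times M}$ and $\F{K_0\times K_1}$ fail the AP.
\end{theorem}

For a Banach space $X$, we denote by $\norm{\cdot}_\pi$ the projective norm on $X^*\otimes X$. We pair tensors with operators by $\langle f\otimes\gamma,T\rangle=\langle f,T\gamma\rangle$, and we put $\tr u=\langle u,\mathrm{Id}\rangle$. The next lemma is Grothendieck's criterion \cite[Theorem 1.e.4]{LT}, applied to the limit of the sequence $(u_n)$.

\begin{lemma}\label{LemCrit}
Let $(u_n)$ be a sequence in $X^*\otimes X$ such that $\sum_n\norm{u_{n+1}-u_n}_\pi<\infty$ and $\tr u_n\to1$. If $\langle u_n,T\rangle\to0$ for every rank-one operator $T$, then $X$ fails the AP.
\end{lemma}

We describe our tensors in a setting which will also serve in Section \ref{SecQuot}. Let $J$ be a set of levels. For $k\in J$, suppose given a width $w_k\leq1$ and a Borel map $q_k$, from $w_kB(E_k)$ into a finite subset of itself, which moves points by at most $\eta_k$. If $J$ is infinite, we assume that $w_k\to0$. Let $\xi_k$ be independent random vectors with densities $\theta_k=\theta_{E_k,w_k}$, and put
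$$\xi=\sum_{k\in J}q_k(\xi_k),\qquad s^k=-\frac{\nabla\theta_k}{\theta_k}(\xi_k).$$
Then $\E s^k=0$, and Lemma \ref{LemDens} gives
\begin{equation}\label{score}
\E|s^k|_2\leq C\sqrt k\,2^k/w_k.
\end{equation}

Let $L\subset Z$ be a compact set which contains $0$ and the range of $\xi$. We define measures $\mu^k_j$ of total mass zero on $L$, and tensors $\vartheta_k\in Lip_0(L)\otimes\F{L}$, by
$$\int f\,d\mu^k_j=\E\big[s^k_jf(\xi)\big],\qquad\vartheta_k=\frac1{d_k}\sum_{j}p^k_j\otimes\mu^k_j.$$
Suppose that $k,k+1\in J$. Let $v\mapsto D_v$ be the linear map on $E_k+E_{k+1}$ which sends $e^k_j$ to $\mu^k_j$ and $e^{k+1}_j$ to $\mu^{k+1}_j$. Applying it to \eqref{davie} gives
\begin{equation}\label{step}
\vartheta_{k+1}-\vartheta_k=2^{-k}\sum_{g\in G_k}\ev_g\otimes D_{z^k_g}-\varrho_k,\qquad\varrho_k=\frac1{d_{k+1}}\sum_jr^k_j\otimes\mu^{k+1}_j.
\end{equation}
We also note that, by \eqref{bessel}, for all scalars $t_j$,
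\begin{equation}\label{small}
\Big\|\frac1{d_k}\sum_jt_jp^k_j\Big\|_L\leq\frac{|t|_2}{d_k}\leq2\cdot2^{-k/2}\max_j|t_j|.
\end{equation}

\begin{lemma}\label{LemD}
Let $k,k+1\in J$ and $w=\min(w_k,w_{k+1})$. Assume that $\eta_k,\eta_{k+1}\leq4^{-k}w$. Then, for $v\in E_k+E_{k+1}$,
$$|D_v|\leq C\sqrt k\,2^k\norm{v}/w,\qquad\norm{D_v}\leq C\norm{v}.$$
Moreover $|\tr\vartheta_l-1|\leq C\sqrt k\,2^{-k}$ for $l=k,k+1$.
\end{lemma}

\begin{proof}
We have $\int f\,dD_v=\E[\varphi f(\xi)]$, where $\varphi=\langle p^k(v),s^k\rangle+\langle p^{k+1}(v),s^{k+1}\rangle$. By \eqref{bessel} and \eqref{score}, $\E|\varphi|\leq C\sqrt k\,2^k\norm{v}/w$. This proves the first estimate.

Let $\tilde\xi$ be obtained from $\xi$ by replacing $q_l(\xi_l)$ with $\xi_l$ for $l=k,k+1$. Then $\norm{\xi-\tilde\xi}\leq2\cdot4^{-k}w$. Let $f$ be $1$-Lipschitz on $Z$. Integration by parts in $(\xi_k,\xi_{k+1})$ gives $\E[\varphi f(\tilde\xi)]=\E\,\partial_vf(\tilde\xi)$. Therefore
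$$\Big|\int f\,dD_v-\E\,\partial_vf(\tilde\xi)\Big|\leq C\sqrt k\,2^{-k}\norm{v}.$$
The second estimate follows. For the third, take $v=e^l_j$ and $f=p^l_j$.
\end{proof}

For the rest of this section, $L_i$ is $M_i$ or $K_i$. We apply the construction above to $L_i$, with $J=\{k:k>c_i\}$ and with the widths and the maps $q_{E_k}$ chosen in Section 2. If $E_k$ is in group $n$, then $k\leq c_{n+2}$, both widths $w_k,w_{k+1}$ are at least $\omega_{n+2}$, and $\eta_k,\eta_{k+1}\leq\omega_{n+2}^4$. So Lemma \ref{LemD} applies at every level. Since $w_k\geq w_{k+1}\geq2^{-5k}$, it gives
\begin{equation}\label{Dv}
\norm{D_v}\leq C\norm{v},\qquad|D_v|\leq C\sqrt k\,2^{6k}\norm{v}\qquad(v\in E_k+E_{k+1}).
\end{equation}
The functionals $r^k_j$ vanish on $L_i$ unless $k=c_n$ for some $n\geq2$ with $n\equiv i\pmod2$. In that case, as functions on $L_i$,
\begin{equation}\label{rr}
\norm{r^k_j}_L\leq2,\qquad\norm{r^k_j}_\infty\leq\omega_n^2=2^{-10k}.
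\end{equation}
Thus $\varrho_k$ is the only obstacle to applying Lemma \ref{LemCrit} to the sequence $(\vartheta_k)$. We shall see that it disappears in the product.

\begin{proof}[Proof of Theorem \ref{ThmProd}]
The space $M_0\times M_1$ is isometric to a clopen subset of $M\times M$, which is a Lipschitz retract of $M\times M$. So it suffices to show that $X=\F{L_0\times L_1}$ fails the AP.

Let $f$ and $m$ be a function and a measure on one of the two factors, and let $f'$ and $m'$ be a function and a measure on the other. We write $ff'$ for the function $f(x)f'(x')$ on the product. Then
\begin{equation}\label{leib}
\norm{ff'}_L\leq\norm{f}_L\norm{f'}_\infty+\norm{f}_\infty\norm{f'}_L.
\end{equation}
Since $L_0$ and $L_1$ lie in the unit ball, this is at most $2\norm{f}_L\norm{f'}_L$ when $f$ and $f'$ vanish at $0$. We put $(f\otimes m)\boxtimes(f'\otimes m')=ff'\otimes(m\times m')$ and extend $\boxtimes$ bilinearly.

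We define a sequence in $X^*\otimes X$ by stages $n=2,3,\dots$. During stage $n$, unprimed symbols refer to the factor $L_i$ with $i\equiv n\pmod2$, and primed symbols refer to the other factor. Put $l=c_{n+1}$. Stage $n$ runs through the tensors
$$\vartheta_k\boxtimes\vartheta'_l,\qquad k=c_n,\ c_n+1,\dots,\ c_{n+2}.$$
Its last tensor is the first tensor of stage $n+1$, so the stages form a single sequence $(u_m)$. The trace is multiplicative under $\boxtimes$, so Lemma \ref{LemD} gives $\tr u_m\to1$.

Fix a stage $n$ and a level $k$ with $c_n\leq k<c_{n+2}$. In the other factor, $E_l$ belongs to group $n-1$. Hence
$$w'_l=\omega_{n-1}=2^{-c_n/4}\geq2^{-k/4},\qquad l\leq20k.$$
Consider the random function $\kappa=d_l^{-1}\sum_j(s')^l_j\,p^l_j$ on that factor. By \eqref{small} and \eqref{score},
$$\E\norm{\kappa}_L\leq C\sqrt l/w'_l\leq C\sqrt k\,2^{k/4}.$$
For $f\in Lip_0(L_i)$ and a measure $m$ of total mass zero on $L_i$, the definition of $\vartheta'_l$ gives
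\begin{equation}\label{modul}
(f\otimes m)\boxtimes\vartheta'_l=\E\big[f\kappa\otimes(m\times\delta_{\xi'})\big].
\end{equation}
This is a Bochner integral in the completed projective tensor product. By \eqref{basic} and \eqref{leib}, its norm is at most $C\sqrt k\,2^{k/4}\norm{f}_L\norm{m}$. Lemma \ref{LemDavie} and \eqref{Dv} now give
\begin{equation}\label{main}
\Big\|\Big(2^{-k}\sum_{g\in G_k}\ev_g\otimes D_{z^k_g}\Big)\boxtimes\vartheta'_l\Big\|_\pi\leq Ck\,2^{-k/4}.
\end{equation}

We turn to $\varrho_k$. During this stage it vanishes unless $k=c_n$, and then $l=20k$. In that case we use a different decomposition: $\varrho_k\boxtimes\vartheta'_l$ is the average, over $j\leq d_{k+1}$ and $j'\leq d_l$, of the tensors
$$r^k_j\,p^l_{j'}\otimes\big(\mu^{k+1}_j\times(\mu')^l_{j'}\big).$$
By the definition of $B(E_l)$, we have $\norm{p^l_{j'}}_\infty\leq d_l^{-1/2}\leq2\cdot2^{-10k}$ on the other factor. Together with \eqref{rr} and \eqref{leib}, this yields
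$$\norm{r^k_j\,p^l_{j'}}_L\leq C2^{-10k}.$$
For the measure, we use the total variation in the first variable and the free norm in the second. By \eqref{basic} and \eqref{Dv},
$$\norm{\mu^{k+1}_j\times(\mu')^l_{j'}}\leq|\mu^{k+1}_j|\,\norm{(\mu')^l_{j'}}\leq C\sqrt k\,2^{6k}.$$
Therefore $\norm{\varrho_k\boxtimes\vartheta'_l}_\pi\leq C\sqrt k\,2^{-4k}$. With \eqref{step} and \eqref{main}, we obtain
$$\norm{\vartheta_{k+1}\boxtimes\vartheta'_l-\vartheta_k\boxtimes\vartheta'_l}_\pi\leq Ck\,2^{-k/4}.$$
Each $k$ satisfies $c_n\leq k<c_{n+2}$ for at most two values of $n$. Hence $\sum_m\norm{u_{m+1}-u_m}_\pi<\infty$.

Finally, let $T=\langle f,\cdot\rangle\gamma$ be a rank-one operator on $X$, with $\norm{f}_L=\norm{\gamma}=1$. By \eqref{modul},
$$\langle\vartheta_k\boxtimes\vartheta'_l,T\rangle=\E\Big\langle\Big(\frac1{d_k}\sum_jt_jp^k_j\Big)\kappa,\gamma\Big\rangle,\qquad t_j=\langle f,\mu^k_j\times\delta_{\xi'}\rangle.$$
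By \eqref{basic} and \eqref{Dv} we have $|t_j|\leq C$. So \eqref{small} and \eqref{leib} give $|\langle\vartheta_k\boxtimes\vartheta'_l,T\rangle|\leq C\sqrt k\,2^{-k/4}$. Thus $\langle u_m,T\rangle\to0$, and Lemma \ref{LemCrit} completes the proof.
\end{proof}

\begin{remark}
\begin{enumerate}
\item Functions of one variable show that $lip_0(M\times M)$ separates points uniformly. So $\F{M\times M}$ is a dual space, although it fails the AP.
\item The closed linear span of $K_i$ is invariant under the projections $P$ used in Lemma \ref{LemPhi}. Hence the compact convex set $K_0\times K_1$ generates a Banach space with the MAP. The passage from a Banach space to its free space in \cite{GK} therefore does not extend to its generating compact convex subsets.
\end{enumerate}
\end{remark}

Snowflaking gives a second way to remove the term $\varrho_k$.

\begin{theorem}\label{ThmSnow}
For $11/12<\alpha<1$, the spaces $\F{M^\alpha}$ and $\F{K_0^\alpha}$ fail the AP.
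\end{theorem}

\begin{proof}
The space $M_0^\alpha$ is a Lipschitz retract of $M^\alpha$, so it suffices to consider $X=\F{L_0^\alpha}$. Put $\beta=1-\alpha<1/12$.

Let $f$ be $1$-Lipschitz on $L_0^\alpha$ and let $\eta>0$. The function $\inf_y(f(y)+\eta^{-\beta}\norm{\cdot-y})$ is $\eta^{-\beta}$-Lipschitz on $L_0$ and differs from $f$ by at most $\eta^\alpha$. Hence every measure $m$ of total mass zero satisfies
$$\norm{m}_X\leq\eta^{-\beta}\norm{m}+\eta^\alpha|m|.$$
Taking $\eta=2^{-6k}$ and using \eqref{Dv}, we get
$$\norm{D_v}_X\leq C\sqrt k\,2^{6\beta k}\norm{v}\qquad(v\in E_k+E_{k+1}).$$
Every $f\in Lip_0(L_0)$ satisfies $\norm{f}_{X^*}\leq2\norm{f}_L$. Moreover \eqref{rr} gives $\norm{r^k_j}_{X^*}\leq2\cdot2^{-10\beta k}$. By \eqref{step} and Lemma \ref{LemDavie}, in $X^*\otimes X$ we have
$$\norm{\vartheta_{k+1}-\vartheta_k}_\pi\leq Ck\,2^{(6\beta-1/2)k}+C\sqrt k\,2^{-4\beta k},$$
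which is summable. By \eqref{small}, every rank-one operator $T$ on $X$ satisfies
$$|\langle\vartheta_k,T\rangle|\leq C\sqrt k\,2^{(6\beta-1/2)k}\norm{T}.$$
Since $\tr\vartheta_k\to1$, Lemma \ref{LemCrit} applies.
\end{proof}

We do not know whether, for every $\alpha\in(0,1)$, there is a compact space $L$ such that $\F{L}$ has the MAP and $\F{L^\alpha}$ fails the AP.

\medskip

The measures in Lemma \ref{LemPhi} have very large total variation. We end this section by showing that this cannot be avoided. Say that a compact metric space $L$ has \emph{approximations of bounded variation} if there are $\Lambda\geq1$, finite sets $A_n\subset L$, and maps $\Psi_n$ from $L$ into the measures of total mass one on $A_n$, such that for all $y,y'\in L$,
$$|\Psi_n(y)|\leq\Lambda,\qquad\norm{\Psi_n(y)-\Psi_n(y')}\leq\Lambda d(y,y'),\qquad\norm{\Psi_n(y)-\delta_y}\to0.$$
The first condition is automatic for probability measures.

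\begin{Prop}\label{PropPos}
Let $K$ and $L$ be compact metric spaces. If $\F{K}$ has the BAP and $L$ has approximations of bounded variation, then $\F{K\times L}$ has the BAP.
\end{Prop}

\begin{proof}
Fix $n$. Since $A_n$ is finite, there is $\Lambda_n\geq n$ such that $|\Psi_n(y)-\Psi_n(y')|\leq\Lambda_nd(y,y')$ for all $y,y'$. By the BAP and a small perturbation, there is a $\lambda$-Lipschitz map $\Theta$, from $K$ into the measures of total mass one on a finite subset of $K$, such that $\norm{\Theta(x)-\delta_x}\leq1/\Lambda_n$ for all $x$. Here $\lambda$ does not depend on $n$.

Consider the map $(x,y)\mapsto\Theta(x)\times\Psi_n(y)$, which has finite-dimensional range. By \eqref{basic}, it is $\lambda\Lambda$-Lipschitz in $x$. Writing $\Theta(x)=\delta_x+(\Theta(x)-\delta_x)$ and using \eqref{basic} again, we see that it is $(\Lambda+1)$-Lipschitz in $y$. Its distance to $\delta_{(x,y)}$ is at most $\Lambda/n+\norm{\Psi_n(y)-\delta_y}$. The associated finite-rank operators are therefore uniformly bounded and converge pointwise to the identity.
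\end{proof}

With Theorems \ref{ThmMAP} and \ref{ThmProd}, this gives the following.

\begin{Coro}
None of the spaces $M$, $K_0$, $K_1$ has approximations of bounded variation, although their free spaces have the MAP.
\end{Coro}

\section{Application to quotient spaces}\label{SecQuot}

Let $N$ be a compact metric space which is not perfect, and let $N'$ be its set of accumulation points, with the base point in $N'$. By \cite[Section 4]{Da}, the quotient $\F{N}/\F{N'}$ is isometric to the free space over the countable compact space $N/N'$, and so it always has the MAP. One might hope to deduce the AP of $\F{N}$ from that of $\F{N'}$. The tensors of the previous section show that this is impossible.

\begin{theorem}\label{ThmThree}
There is a compact metric space $N$ with the following properties.
\begin{enumerate}
\item The space $\F{N}$ fails the AP.
\item The set $N\setminus N'$ is countable, and both $\F{N'}$ and $\F{N}/\F{N'}$ have the MAP.
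\item There are closed sets $N_0,N_1$ with $N_0\cup N_1=N$ and $N_0\cap N_1=N'$ such that $\F{N_0}$ and $\F{N_1}$ have the MAP.
\end{enumerate}
\end{theorem}

\begin{proof}
We use only the blocks $E_k$, with new widths. For $n\geq1$ and $k\geq2$ put
$$v_n=4^{-n^2},\qquad w_{2n}=v_n,\qquad w_{2n+1}=v_{n+2},\qquad\eta_k=4^{-k}v_{k+2}.$$
Let $S_k$ be a finite $\eta_k$-dense subset of $w_kB(E_k)$ which contains $0$ and at least one other point. Let $q_k$ be a Borel nearest-point map onto $S_k$. For $n\geq1$ put $J_n=\{2,4,\dots,2n+2\}\cup\{2n+1\}$, and define
$$A=\sum_{n\geq1}S_{2n},\qquad C_n=\sum_{k\in J_n}S_k,\qquad N_i=A\cup\bigcup_{n\equiv i\ (\mathrm{mod}\ 2)}C_n,\qquad N=N_0\cup N_1.$$
The set $A$ is compact and perfect. Each $C_n$ is finite and lies within distance $v_{n+2}$ of $A$. Hence $N_0$ and $N_1$ are compact, $N'=A$, and $N\setminus A$ is countable. A point of $C_n\setminus A$ has a nonzero component in $E_{2n+1}$, so it belongs to no other $C_m$. Thus $N_0\cap N_1=A$.

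Let $P_m$ be the projection onto the coordinates in $G_1\cup\dots\cup G_{2m}$. It fixes $C_n$ for $n<m$. It maps $A$, and each $C_n$ with $n>m$, into the finite set $S_2+S_4+\dots+S_{2m}\subset A$. So $P_m$ is a $1$-Lipschitz retraction of $A$ onto a finite subset, and the same holds for $N_i$ when $m\not\equiv i\pmod2$. These retractions converge to the identity. Therefore $\F{A}$, $\F{N_0}$ and $\F{N_1}$ have the MAP. Together with the result of \cite{Da} recalled above, this proves (2) and (3).

To prove (1), take independent random vectors $\xi_k$, $k\geq2$, with densities $\theta_{E_k,w_k}$. Apply the construction preceding Lemma \ref{LemD} with $L=N$ and $J=J_n$. We obtain a random point $\xi^{(n)}\in C_n$ and tensors $\vartheta_{k,n}$ for $k\in J_n$. The hypothesis of Lemma \ref{LemD} holds for $k=2n$ and $k=2n+1$, since in both cases $w=v_{n+2}$. All the functionals $r^k_j$ vanish on $N$. So \eqref{step}, Lemma \ref{LemDavie} and Lemma \ref{LemD} give
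$$\norm{\vartheta_{2n+2,n}-\vartheta_{2n,n}}_\pi\leq C\sqrt n\,2^{-n}.$$

The sets $J_n$ and $J_{n+1}$ differ only by the levels $2n+1$, $2n+3$ and $2n+4$. Hence $\norm{\xi^{(n+1)}-\xi^{(n)}}\leq3v_{n+2}$, and \eqref{score} gives
$$\norm{\vartheta_{2n+2,n+1}-\vartheta_{2n+2,n}}_\pi\leq3v_{n+2}\,\E|s^{2n+2}|_2\leq C\sqrt n\,4^n\,\frac{v_{n+2}}{v_{n+1}}\leq C\sqrt n\,4^{-n}.$$
Thus the tensors $u_n=\vartheta_{2n,n}$ satisfy $\sum_n\norm{u_{n+1}-u_n}_\pi<\infty$. By Lemma \ref{LemD}, $\tr u_n\to1$. By that lemma and \eqref{small}, $|\langle u_n,T\rangle|\leq C2^{-n}\norm{T}$ for every rank-one operator $T$. Lemma \ref{LemCrit} shows that $\F{N}$ fails the AP.
\end{proof}

\end{document}
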